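\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\TL}{\mathrm{TL}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bu}{{\bf u}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alt}[3]{\langle #1,#2\rangle_{#3}}

\begin{document}

\title[Traces and representations of Temperley--Lieb algebras]
{Traces and finite-dimensional representations of Temperley--Lieb algebras in all Coxeter types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fully commutative elements of a Coxeter group index a basis of its generalized Temperley--Lieb algebra. We prove two theorems on this algebra, for every Coxeter group of finite rank and every invertible loop parameter. First, its cocenter is free, with a basis indexed by the conjugacy classes of an explicit family of cyclically fully commutative elements. This determines all of its traces. Second, over the complex numbers the algebra is residually finite-dimensional: every nonzero element acts nontrivially on some finite-dimensional module. We also count the long cyclically fully commutative elements of simply laced affine groups by a uniform formula, which corrects the values stated earlier in types $\tilde E_6$ and $\tilde E_7$.
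\end{abstract}

\maketitle

\section*{Introduction}

Consider a Coxeter group $W$ of finite rank. Fan \cite{FAN} and Graham \cite{GRA} attached to it a quotient $\TL(W)$ of its Hecke algebra, the generalized Temperley--Lieb algebra, which has a basis indexed by the fully commutative (FC) elements. These elements were described by means of heaps and enumerated by Stembridge \cite{STEM} and by Biagioli, Jouhet and Nadeau \cite{BJN}. With the conjugacy problem in mind, Boothby \emph{et al.} \cite{BBEEGM} singled out the cyclically fully commutative (CFC) elements. P\'etr\'eolle \cite{P} characterized them through heaps drawn on a cylinder and counted them in finite and affine types. The cyclic version of Matsumoto's theorem which motivated these works was established by Marquis \cite{MAR1,MAR2}.

For an algebra $A$, the role of the conjugacy classes is played by the cocenter $A/[A,A]$, whose dual is the space of traces. Bases of the cocenter of the Hecke algebra were found by Geck and Pfeiffer \cite{GP} for finite Weyl groups, by He and Nie \cite{HN} for affine ones, and recently by He and Schremmer \cite{HS} for Weyl groups of Kac--Moody groups. These theorems do not say which traces descend to $\TL(W)$. Moreover, as is stressed in \cite{HS}, the representation theory used in finite and affine types is not available for other groups. Temperley--Lieb algebras are well understood when they have finite dimension, and in classical affine types through diagrams \cite{FG,ERN,BFS}. For a general Coxeter graph, it does not seem to have been known whether they have enough finite-dimensional modules to distinguish their elements.

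Here we settle both problems for $\TL(W)$, with no restriction on the Coxeter graph. We call a CFC element \emph{stable} if its cylindric heap contains no braid closing up around the cylinder. We show that \emph{the conjugacy classes of stable elements index a basis of the cocenter of $\TL(W)$} (Theorem~\ref{thmtrace}). We then show that \emph{$\TL(W)$ embeds in a product of complex matrix algebras}, for every nonzero value of the loop parameter (Theorem~\ref{thmrfd}). This is the analogue for $\TL(W)$ of the residual finiteness of $W$. To our knowledge it was previously available only in special cases, such as affine types, where the algebra is finite over its center, and right-angled types, where it is a group algebra. Both proofs start from the presentation of the algebra.

Section~\ref{secdef} contains the definitions. In Section~\ref{sectrace} we compute the cocenter by rewriting words on a cylinder. In Section~\ref{secrep} we construct, for each FC element, a finite-dimensional representation which detects it. Section~\ref{secaff} returns to the enumeration problem of \cite{P}, and Section~\ref{secq} lists what remains open.

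\section{Stable elements and Temperley--Lieb algebras}\label{secdef}

\subsection{Temperley--Lieb algebras}
Fix a Coxeter system $(W,S)$ with $S$ finite and Coxeter matrix $(m_{st})$. Two generators are \emph{adjacent}, written $s\sim t$, if $m_{st}\geq3$. We write $\alt stk$ for the word $sts\cdots$ of length $k$. A \emph{commutation} exchanges two consecutive letters $s,t$ with $m_{st}=2$. An \emph{FC word} is a word in which commutations cannot create a factor $ss$, nor a factor $\alt st{m_{st}}$ with $3\leq m_{st}<\infty$. These are the reduced words of the FC elements \cite{STEM}. An element is CFC if all cyclic shifts of its reduced words are FC words.

Define polynomials by $P_0=1$, $P_1=X$ and $P_{k+1}=XP_k-P_{k-1}$. Then $P_{m-1}$ is the characteristic polynomial of the path with $m-1$ vertices, and its roots are the numbers $2\cos(j\pi/m)$, $1\leq j\leq m-1$. We write $P_{m-1}=\sum_kc_{m,k}X^k$.

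\begin{definition}
Let $R$ be a commutative ring and $\delta\in R^\times$. The unital $R$-algebra $\TL_\delta(W)$ has generators $b_s$, $s\in S$, and relations $b_s^2=\delta b_s$, $b_sb_t=b_tb_s$ if $m_{st}=2$, and
\begin{equation}\label{eqcheb}
\sum_kc_{m,k}\,b(\alt st{k+1})=0\qquad\text{if }3\leq m=m_{st}<\infty,
\end{equation}
where $b(s_1\cdots s_n)=b_{s_1}\cdots b_{s_n}$.
\end{definition}

For $R=\Z[v^{\pm1}]$ and $\delta=v+v^{-1}$, this is Graham's presentation \cite{GRA} of the Temperley--Lieb quotient of the Hecke algebra, in which $T_s$ maps to $vb_s-1$. We shall mostly use the idempotents $e_s=\delta^{-1}b_s$, for which \eqref{eqcheb} reads
\begin{equation}\label{eqrel}
e(\alt stm)=\sum_{1\leq j\leq (m-1)/2}a_{m,j}\,e(\alt st{m-2j}),\qquad a_{m,j}=\frac{(-1)^{j+1}}{\delta^{2j}}\binom{m-1-j}{j}.
\end{equation}
When $m$ is odd, the last coefficient is a unit. By induction on the length, the elements $e(\bw)$ with $\bw$ an FC word span the algebra.

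\subsection{Squares and braids on a cylinder}
A \emph{cylindric word} is a class of words modulo commutations and cyclic shifts. It may be pictured as a cylindric heap \cite{P} or as a toric heap \cite{CM}.

Extend a word $\bw=s_1\cdots s_n$ periodically, so that every position $x\in\Z$ carries a letter. To delete $x$ means to delete the corresponding letter of $\bw$. If $x$ carries $s$, let $x^+$ be the next position carrying $s$. The \emph{gap} $G(x)$ is the set of positions between $x$ and $x^+$ whose letter is adjacent to $s$.

\begin{definition}
A \emph{square} of $\bw$ is a pair $(x,x^+)$ with $G(x)=\emptyset$ and $x^+\neq x+n$. A \emph{braid} is a sequence $x_1<\cdots<x_m\leq x_1+n$, carrying alternately two letters $s,t$ with $3\leq m=m_{st}<\infty$, such that
\begin{equation}\label{eqgap}
x_{i+2}=x_i^+\quad\text{and}\quad G(x_i)=\{x_{i+1}\}\qquad(1\leq i\leq m-2).
\end{equation}
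Its \emph{interior} positions are $x_2,\ldots,x_{m-1}$. It is \emph{closed} if $x_m=x_1+n$, and \emph{open} otherwise. A word with no square and no braid is \emph{stable}, and so is the element of $W$ which it represents.
\end{definition}

The positions of a braid are consecutive among those carrying $s$ or $t$. Hence the condition $x_m\leq x_1+n$ just says that $\bw$ has at least $m-1$ letters in $\{s,t\}$. Squares and braids are therefore preserved by commutations and cyclic shifts.

\begin{lemma}\label{lemgather}
If alternating positions $x_1<\cdots<x_m$ of a finite word satisfy \eqref{eqgap}, then commutations can make them consecutive.
\end{lemma}

\begin{proof}
The letters between $x_i$ and $x_{i+1}$ commute with the letter at $x_i$ if $i\leq m-2$, and with the letter at $x_{i+1}$ if $i\geq2$. Move them to the left of $x_1$ for $i\leq m-2$, and to the right of $x_m$ for $i=m-1$.
\end{proof}

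Thus the reduced words of CFC elements are the words with no square and no open braid, which is a form of the criterion of \cite{P}. A CFC element is stable unless its cylindric word can be written $(st)^k\bu$, where $m_{st}=2k+1$ and $\bu$ contains neither $s$ nor any letter adjacent to $s$. These closed braids are essentially the \emph{bands} of \cite{BBEEGM}.

We need one more move. Suppose that $m_{st}\geq3$ is odd, and that $\bu$ contains no letter equal or adjacent to $s$ or $t$. A \emph{slide} replaces $s\bu$ by $t\bu$. It preserves stability. It also preserves the conjugacy class, since $s$ and $t$ are conjugate in the subgroup which they generate.

\section{Traces}\label{sectrace}

\begin{Theorem}\label{thmtrace}
Let $R$ be a commutative ring and $\delta\in R^\times$. For each conjugacy class $\mathcal O$ of $W$ containing a stable element, choose a stable word $\bw_{\mathcal O}$ representing an element of $\mathcal O$. The image of $b(\bw_{\mathcal O})$ in the cocenter of $\TL_\delta(W)$ does not depend on this choice, and these images form an $R$-basis of the cocenter.
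\end{Theorem}

In other words, a trace on $\TL_\delta(W)$ is the same thing as an arbitrary function on these conjugacy classes. For example, the stable elements of type $A_{n-1}$ are the products of commuting generators, and the cocenter has rank $\lfloor n/2\rfloor+1$.

The proof follows the pattern of Bergman's diamond lemma \cite{BER}. The additional feature is that two relations may overlap around the cylinder.

\subsection{Reductions}
Let $V$ be the free $R$-module on the cylindric words. To a square or braid $C$ of $\bw$ we attach a combination $\rho_C(\bw)\in V$ of shorter words.
\begin{itemize}
\item If $C$ is a square, delete one of its two positions. Both choices give the same cylindric word.
\item If $C=(x_1,\ldots,x_m)$ is a braid, put $\rho_C(\bw)=\sum_ja_{m,j}\bw_j$. Here $\bw_j$ is obtained by deleting $x_2,\ldots,x_{2j+1}$ if $2j\leq m-2$, and $x_2,\ldots,x_{m-1}$ if $2j=m-1$.
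\end{itemize}
Only interior positions of a braid are deleted. These operations are compatible with commutations and cyclic shifts.

\begin{lemma}\label{lemker}
The map $\bw\mapsto e(\bw)$ identifies the cocenter with the quotient of $V$ by the span of all $\bw-\rho_C(\bw)$. Two words related by a slide have the same image.
\end{lemma}

\begin{proof}
The module $V$ is the cocenter of the algebra defined by the commutation relations alone. So the cocenter of $\TL_\delta(W)$ is the quotient of $V$ by the relations $ss=s$ and \eqref{eqrel}, multiplied on the right by arbitrary words. Each of these has the form $\bw=\rho_C(\bw)$, up to the reduction of a square in the last term when $m$ is odd.

Conversely, $\bw=\rho_C(\bw)$ holds in the cocenter for a square, and for an open braid by Lemma~\ref{lemgather}. If $C$ is closed, shift $\bw$ so that it starts at $x_1$, with letter $s$. Then $\bw s$ has an open braid with the same interior. The words $\bw s$ and $\bw_js$ reduce to $\bw$ and $\bw_j$ by a square, so the relation holds again.

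Finally, consider a slide with $m=m_{st}=2k+1$. Reduce $(st)^k\bu$ by a closed braid starting with $s$, and by one starting with $t$. The difference of the results is $a_{m,k}(s\bu-t\bu)$, and $a_{m,k}$ is a unit.
\end{proof}

Let $\mathcal S$ be the set of stable words modulo commutations, cyclic shifts and slides.

\begin{proposition}\label{propconf}
There is a linear map $\varphi:V\to R\mathcal S$ which sends each stable word to its class, is invariant under slides, and satisfies $\varphi(\bw)=\varphi(\rho_C(\bw))$ for all $\bw$ and $C$.
\end{proposition}

\begin{proof}
Assume that $\varphi$ has been defined, with these properties, on words of length less than $n$. For a word $\bw$ of length $n$ which is not stable, we wish to set $\varphi(\bw)=\varphi(\rho_C(\bw))$. It suffices to prove that
\begin{equation}\label{eqconf}
\varphi(\rho_C(\bw))=\varphi(\rho_{C'}(\bw))
\end{equation}
for any two choices $C,C'$. Invariance under slides then follows by applying the same reduction of $\bu$ to $s\bu$ and to $t\bu$.

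\smallskip
\emph{Case 1: modulo $n$, no interior position of one of $C,C'$ belongs to the other.} (A square has no interior.) If $C$ and $C'$ are squares with a common position, we delete this position in both reductions. In all other situations we claim that the two reductions can be performed successively, in either order and with the same result. This gives \eqref{eqconf} by induction.

The claim is clear for two disjoint squares and for two braids, since a square or braid survives the deletion of positions which do not belong to it. Let $C=(x,x^+)$ be a square and $C'=(y_1,\ldots,y_m)$ a braid. If one position of $C$ is outside $C'$ modulo $n$, we choose to delete that one. Otherwise, since $G(y_1)\neq\emptyset$, we may assume that $x=y_m$ and $x^+=y_1+n$. After the deletion of $x$, the sequence $(y_1,\ldots,y_{m-1},x^+)$ is a closed braid with the same interior as $C'$, and the claim follows.

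\smallskip
In the remaining cases we may assume that $C$ is a braid on the letters $s,t$, and that an interior position $z$ of $C$, carrying $t$, belongs to $C'$. The gap which ends at $z$ and the gap which starts at $z$ both contain a letter $s$. In particular $C'$ is not a square.

\smallskip
\emph{Case 2: $C'$ is a braid on $t,r$ with $r\neq s$.} By the last remark, $z$ is the only position of $C'$ carrying $t$. So $m_{tr}=3$ and $z$ is interior to $C'$. By symmetry $m_{st}=3$. Both reductions delete $z$ and multiply by $\delta^{-2}$.

\smallskip
\emph{Case 3: $C'$ is a braid on $s,t$.} Then $C$ and $C'$ share at least two consecutive positions, so any $m=m_{st}$ consecutive positions of their union form a braid. We may thus assume that $C=(x_1,\ldots,x_m)$ and $C'=(x_2,\ldots,x_{m+1})$. We show that the terms $\bw_j$ and $\bw'_j$ of the two reductions have the same image under $\varphi$.
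\begin{itemize}
\item Let $2j\leq m-2$. Once $x_3,\ldots,x_{2j+1}$ are deleted, $(x_2,x_{2j+2})$ is a square. The words $\bw_j$ and $\bw'_j$ are its two reductions.
\item Let $2j=m-1$ and $x_m=x_1+n$. Then \eqref{eqgap} describes all the gaps of $s$ and of $t$, so no other letter of $\bw$ is adjacent to $s$ or $t$. Hence $\bw_j$ and $\bw'_j$ differ by a slide.
\item Let $2j=m-1$ and $x_m<x_1+n$. Since $x_1$ and $x_{m+1}$ carry different letters, we also have $x_{m+1}<x_1+n$. Then $(x_1,x_m)$ is a square of $\bw_j$, and $(x_2,x_{m+1})$ is a square of $\bw'_j$. Both words reduce to $\bw$ with $x_2,\ldots,x_m$ deleted.\qedhere
\end{itemize}
\end{proof}

\subsection{Conjugacy classes}

\begin{proof}[Proof of Theorem~\ref{thmtrace}]
By Lemma~\ref{lemker}, the module $R\mathcal S$ maps onto the cocenter, and by Proposition~\ref{propconf} the map $\varphi$ induces an inverse. It remains to see that conjugate stable elements have the same class in $\mathcal S$.

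This statement does not involve $R$, so take $R=\mathbb Q$ and $\delta=2$, that is, $v=1$. Then $s\mapsto2e_s-1$ defines a homomorphism $\mathbb QW\to\TL_2(W)$. Composing it with $\varphi$ gives a class function $\psi:W\to\mathbb Q\mathcal S$. If $\bw$ is a reduced word of length $n$ for $w$, then $\psi(w)$ is equal to $2^n\varphi(\bw)$ plus a combination of classes of length less than $n$. Moreover $\varphi(\bw)$ is itself such a combination unless $\bw$ is stable. So if $w$ is stable, its class is the unique longest term of $\psi(w)$, and it depends only on the conjugacy class of $w$.
\end{proof}

\begin{Remark}
The same argument shows that a stable element has minimal length in its conjugacy class, and that all other elements of minimal length are obtained from it by commutations, cyclic shifts and slides. For these classes, this is an algebraic proof of a cyclic Matsumoto theorem of the kind proved geometrically in \cite{MAR1,MAR2}.
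\end{Remark}

\section{Finite-dimensional representations}\label{secrep}

In this section $R=\C$.

\begin{Theorem}\label{thmrfd}
Let $W$ be a Coxeter group of finite rank and $\delta\in\C^\times$. Every nonzero element of $\TL_\delta(W)$ acts nontrivially on some finite-dimensional module.
\end{Theorem}

Since finitely generated linear groups are residually finite by Malcev's theorem, we obtain at once:

\begin{corollary}
Every finitely generated group of units of $\TL_\delta(W)$ is residually finite.
\end{corollary}

We shall prove the following more precise statement.

\begin{proposition}\label{propdetect}
Let $\bw=s_1\cdots s_n$ be an FC word. There is a linear map $f$ on $\TL_\delta(W)$, factoring through a finite-dimensional quotient algebra, such that $f(e(\bw))\neq0$, while $f(e(\bw'))=0$ for every word $\bw'$ of length at most $n$ which is not commutation equivalent to $\bw$.
\end{proposition}

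Theorem~\ref{thmrfd} follows: write a nonzero element as a combination of inequivalent FC words with nonzero coefficients, and apply the proposition to a longest one.

We fix $\bw$ for the rest of the section. Replacing each label $\infty$ by $n+3$ replaces the algebra by a quotient and leaves $\bw$ an FC word. So we assume that all the $m_{st}$ are finite.

As in the classical proof that free groups are residually finite, we realize $\bw$ as a path in a finite set $\Omega$. The generator $e_s$ will average over certain subsets of $\Omega$, called $s$-lines. Relation \eqref{eqcheb} will come from the fact that $s$-lines and $t$-lines meet along paths with $m_{st}-1$ vertices. Coefficients in a finite-dimensional algebra $\mathcal B$ serve to obtain the right value of $\delta$, and to deal with the lines which are left over when $m_{st}\geq4$. They are modelled on the Potts representation and its generalizations by Hadamard matrices \cite{JON,AFFKRR}.

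\subsection{The algebra of coefficients}
For $N\in\C^\times$, the partition algebra on the index set $S\sqcup\{0\}$ with parameter $N$ is finite-dimensional. It contains idempotents $\pi_s$ for $s\in S$, and $\Delta_{st}=\Delta_{ts}$ for $s\neq t$ in $S\sqcup\{0\}$, with the following properties (see \cite[Section~1]{HR}):
\begin{itemize}
\item the $\pi$'s commute with each other, so do the $\Delta$'s, and $\pi_s$ commutes with $\Delta_{tr}$ if $s\notin\{t,r\}$;
\item $\pi_s\Delta_{st}\pi_s=N^{-1}\pi_s$ and $\Delta_{st}\pi_s\Delta_{st}=N^{-1}\Delta_{st}$;
\item the product $\prod_{s\in S}\Delta_{s0}$ is nonzero and is unchanged by multiplication by any $\Delta_{st}$.
\end{itemize}
Here $N\pi_s$ is the diagram in which the strand $s$ is cut, and $\Delta_{st}$ joins the strands $s$ and $t$. For $N=2$, the same properties hold in the algebra of operators on functions of $\varepsilon\in\{\pm1\}^S$: put $\varepsilon_0=1$, let $\pi_s$ average over $\varepsilon_s$, and let $\Delta_{st}$ be the indicator $[\varepsilon_s=\varepsilon_t]$.

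For $u\in\C^\times$, the element $F_{st}(u)=1+(u-1)\Delta_{st}$ has inverse $F_{st}(u^{-1})$. With $\tau(u)=2-u-u^{-1}$, expanding the product gives
\begin{equation}\label{eqpotts}
N\,\pi_sF_{st}(u)\,\pi_tF_{st}(u)^{-1}\pi_s=\frac{\tau(u)}N\,\pi_s+(N-\tau(u))\,\pi_s\pi_t .
\end{equation}

Let $I$ consist of $2$, $3$ and the labels $m\geq4$ of the Coxeter graph. For such a label put
\[
\lambda_m=4\cos^2\frac{2\pi}m,\qquad\mu_m=4\cos^2\frac\pi m,\qquad N_m=\frac{2\mu_m-2\lambda_m}{1-2\lambda_m}.
\]
This is a well-defined nonzero number, because $\lambda_m$ is an algebraic integer and $\lambda_m<\mu_m$. Put $N_2=2$, and define $N_3$ by
\begin{equation}\label{eqdelta}
\delta^2=81\prod_{i\in I}N_i .
\end{equation}
Let $\mathcal B=\bigotimes_{i\in I}\mathcal B^{(i)}$, where $\mathcal B^{(2)}$ is the above algebra of operators and $\mathcal B^{(i)}$, for $i\geq3$, is the partition algebra with parameter $N_i$. Superscripts indicate the factor.

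Choose $u_i$ with $\tau(u_i)=N_i$ for $i\in I$, and $u'_m$ with $\tau(u'_m)=2\lambda_mN_m$ for $m\geq4$. In the corresponding factor, the right-hand side of \eqref{eqpotts} is then
\begin{equation}\label{eqvalues}
\pi_s\quad\text{for }u_i,\qquad\qquad 2\bigl(\lambda_m+(\mu_m-\lambda_m)\pi_t\bigr)\pi_s\quad\text{for }u'_m .
\end{equation}
The same holds with $u$ replaced by $u^{-1}$. Note that $\lambda_4=0$, so $u'_4=1$. We set
\[
\Pi_s=\prod_i\pi_s^{(i)},\qquad Q_s=\prod_i\Delta^{(i)}_{s0},\qquad F_{st}=\prod_iF^{(i)}_{st}(u_i),
\]
and, when $m=m_{st}\geq4$,
\[
F'_{st}=F^{(m)}_{st}(u'_m)\prod_{i\neq2,m}F^{(i)}_{st}(u_i).
\]

\subsection{The states of an edge}
Let $\{s,t\}$ be an edge with label $m$. Take two disjoint \emph{strings}, each a sequence of $m-2$ elements. Declare the pairs of consecutive elements of a string to be alternately \emph{$s$-pairs} and \emph{$t$-pairs}, starting with an $s$-pair in the first string and with a $t$-pair in the second. There are $m-3$ pairs of each kind. A string element lying in no $s$-pair is \emph{$s$-single}. Let $\Lambda$ consist of the two strings and of $m-3$ further \emph{spare} elements, which we match bijectively with the $s$-pairs, and also with the $t$-pairs.

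The set of states of the edge is $Y_{st}=\Lambda\times\Z/9\times\Z/9$, with coordinates $(\omega,a_s,a_t)$. We speak of string states and spare states according to $\omega$. This set is partitioned into \emph{$s$-triples} of two kinds:
\begin{itemize}
\item $\{\omega\}\times\{a_s\}\times\{a_t,a_t+3,a_t-3\}$, where $\omega$ is $s$-single;
\item $\{\omega,\omega',\omega''\}\times\{a_s\}\times\{a_t\}$, where $\{\omega,\omega'\}$ is an $s$-pair and $\omega''$ is its spare element.
\end{itemize}
An \emph{$s$-rotation} is a permutation of $Y_{st}$ each of whose cycles is the union of three $s$-triples, with the same $a_s$ and with the three possible residues of $a_t$ modulo~$3$. We define $t$-triples and $t$-rotations symmetrically.

\begin{lemma}\label{lemrot}
\emph{(a)} Let $O$ be a cycle of an $s$-rotation and $b\in\Z/9$. Consider the string states of $O$ with $a_t=b$, together with its spare states with $a_t=b\pm3$. This set consists either of one state with $\omega$ $s$-single, or of two states whose $\omega$'s form an $s$-pair, or of one spare state.

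\emph{(b)} Let $y,y'\in Y_{st}$ have the same $a_s$. Assume that their coordinates $a_t$ differ modulo $3$, or that these coordinates are equal and their $\omega$'s form an $s$-pair. Then some $s$-rotation maps $y$ to $y'$.
\end{lemma}

\begin{proof}
For (a), only the triple of $O$ with $a_t\equiv b$ modulo $3$ matters, and we inspect the two kinds. For (b), observe that for fixed $a_s$ the three residues contain equally many triples. So we can group the triples in threes in such a way that $y$ and $y'$ lie in the same group. We then order each group cyclically, with $y'$ following $y$.
\end{proof}

For a family $y=(y_{st})$ of states of all the edges, put
\[
\nu_s(y)=\sum_{t\sim s}a_s(y_{st})\in\Z/9 .
\]
The next lemma is where full commutativity is used. The linear equations in its proof, one for each gap, are those of Green's boundary map on heaps \cite{GRE1}.

\begin{lemma}\label{lempath}
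There are families $y^0,\ldots,y^n$ of string states with the following properties, for $1\leq p\leq n$ and $s=s_p$. The families $y^{p-1}$ and $y^p$ agree on the edges not containing $s$. For each $t\sim s$, some $s$-rotation $\gamma_{p,t}$ maps $y^{p-1}_{st}$ to $y^p_{st}$. Finally $\nu_s(y^p)=0$.
\end{lemma}

\begin{proof}
Here $\bw$ is not extended periodically. Fix $s\in S$. For each position $p$ with $s_p\sim s$, we choose the increment $\kappa(p,s)$ of the coordinate $a_s$ of the edge $\{s,s_p\}$ at step $p$. The coordinates $a_s$ undergo no other change.

Call $(p,s)$ \emph{tight} if $p$ is the only element of a gap between two occurrences of $s$, and put $\kappa(p,s)=0$ in this case. Choose all other increments nonzero modulo $3$, with sum zero on each gap. This is possible with blocks $(1,-1)$ and $(1,1,-2)$. Choose the initial values so that $\nu_s$ vanishes at the first occurrence of $s$. It then vanishes at all of them.

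It remains to choose the coordinates $\omega$ on an edge $\{s,t\}$ with label $m$. List the positions carrying $s$ or $t$, and call one tight if it is tight with respect to the other letter. By Lemma~\ref{lemrot}(b), the only constraint arises at a tight position $p$: the values of $\omega$ before and after it must form an $s_p$-pair. A maximal run of $j$ tight positions in the list, together with its predecessor and its successor, is an alternating sequence of length $j+2$ satisfying \eqref{eqgap}. Since $\bw$ is an FC word, Lemma~\ref{lemgather} gives $j\leq m-3$. So during this run $\omega$ can move along the first $j+1$ elements of the appropriate string. Different runs are separated by unconstrained steps.
\end{proof}

\subsection{The representation}
Let $H=\{0,\ldots,n\}\sqcup(\{1,\ldots,n\}\times\{1,\ldots,7\})$ and
\[
\Omega=H^S\times\prod_{\text{edges }\{s,t\}}Y_{st}.
\]
The coordinate $h_s\in H$ is the \emph{clock} of $s$, and $(h_t)_{t\sim s}$ is the \emph{context} of $s$. Let $h_s^p$ be the last position $\leq p$ of $\bw$ carrying $s$, or $0$ if there is none. Put $x^p=(h^p,y^p)\in\Omega$, and let $C_p$ be the context of $s_p$ in $x^p$. Different occurrences $p$ of one letter have different $C_p$, since the gaps between them are not empty. Let $\eta_p$ be the $9$-cycle
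\[
\bigl(h^{p-1}_{s_p},\ p,\ (p,1),\ldots,(p,7)\bigr)
\]
on $H$.

We define a permutation $\gamma_s$ of $\Omega$. If the context of $s$ equals $C_p$ for an occurrence $p$ of $s$, then $\gamma_s$ applies $\eta_p$ to $h_s$, and $\gamma_{p,t}$ to $y_{st}$ for each $t\sim s$. Otherwise it fixes $h_s$ and applies to each $y_{st}$ some fixed $s$-rotation. All other coordinates are unchanged. Thus $\gamma_s^9=1$, the function $\nu_s$ is invariant under $\gamma_s$, and $\gamma_{s_p}x^{p-1}=x^p$. An \emph{$s$-line} is an orbit of $\gamma_s$ on which $\nu_s=0$. For $t\sim s$, it projects bijectively onto a cycle of an $s$-rotation of $Y_{st}$.

We work in the finite-dimensional algebra $\operatorname{End}(\C^\Omega)\otimes\mathcal B$ of matrices over $\mathcal B$, and introduce three kinds of elements.
\begin{itemize}
\item The idempotent $E_s=[\nu_s=0]\cdot\frac19\sum_{i=0}^8\gamma_s^i\otimes\Pi_s$.
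\item A diagonal matrix $Z_s$, depending on a number $\zeta\in\C^\times$ to be chosen later. Put $K_s=Q_s+\zeta(1-Q_s)$. If the context of $s$ is $C_p$ for an occurrence $p$ of $s$, the entry of $Z_s$ is $K_s$ when $h_s=h_s^{p-1}$, and $K_s^{-1}$ when $h_s=p$. All other diagonal entries are $1$.
\item For each edge, given an arbitrary orientation $s\to t$, an invertible matrix $J_{st}$ acting only on the coordinate $y_{st}$. On string states it is diagonal, with entry $F_{st}$. On spare states it is
\[
\sum_{\alpha,\beta=\pm1}\theta_{\alpha\beta}\otimes[\varepsilon_s=\alpha][\varepsilon_t=\beta]F'_{st},
\]
where $\theta_{\alpha\beta}(\omega,a_s,a_t)=(\omega,a_s+3\beta,a_t-3\alpha)$.
\end{itemize}
Let $D_t$ be the product of the $J_{st}$ over the edges oriented towards $t$, and put
\[
\hat e_s=D_sZ_sE_sZ_s^{-1}D_s^{-1}.
\]

\begin{proposition}\label{proprep}
The assignment $e_s\mapsto\hat e_s$ defines a homomorphism from $\TL_\delta(W)$ to $\operatorname{End}(\C^\Omega)\otimes\mathcal B$.
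\end{proposition}

\begin{proof}
The entries of the $J$'s and $Z$'s lie in the commutative algebra generated by the $\Delta$'s. The $J$'s act on different edges, and the $Z$'s depend only on the clocks. So all these matrices commute. Moreover $E_s$ commutes with $J_{tr}$ if $s\notin\{t,r\}$, and with $E_r$ and $Z_r$ if $m_{sr}=2$. Hence the $\hat e_s$ are idempotents satisfying the commutation relations.

Consider an edge $s\to t$ with label $m$, and write $J=J_{st}$. The twists coming from the other edges can be removed by a simultaneous conjugation, which takes $\hat e_s$ and $\hat e_t$ to
\[
Z_sE_sZ_s^{-1}\qquad\text{and}\qquad JZ_tE_tZ_t^{-1}J^{-1}.
\]
Let $A_s$ be the matrix with rows indexed by $\Omega$ and columns indexed by the $s$-lines, whose $(x,L)$ entry is $\Pi_s/3$ if $x\in L$, and $0$ otherwise. Then $E_s=A_sA_s^\top$. Put
\[
U=A_s^\top Z_s^{-1}JZ_tA_t,\qquad U'=A_t^\top Z_t^{-1}J^{-1}Z_sA_s,\qquad T=\delta\begin{pmatrix}0&U\\U'&0\end{pmatrix}.
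\]
We regard $T$ as an element of the algebra whose unit is diagonal, with entry $\Pi_s$ at the $s$-lines and $\Pi_t$ at the $t$-lines. The image of $b(\alt st{k+1})$ is a block of $T^k$, multiplied on both sides by factors depending only on the parity of $k$. The same is true of $b(\alt ts{k+1})$. All the $k$ in \eqref{eqcheb} have the same parity, so it suffices to prove that $P_{m-1}(T)=0$.

A \emph{link} between an $s$-line $L$ and a $t$-line $L'$ is a pair $(x,x')\in L\times L'$ with $J(x,x')\neq0$. The matrix $T$ is block diagonal according to the components of the resulting graph on the lines. Along $L$, the contribution to $\nu_t$ of the edges other than $\{s,t\}$ is constant. So the condition $\nu_t=0$ reads $a_t(y_{st})=b$ for a constant $b$, and the states of $L$ which carry a link are exactly those listed in Lemma~\ref{lemrot}(a). The same holds for $t$-lines. There are therefore two kinds of components.

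\smallskip
\emph{String components.} Here a link is a common state $x$ of two lines. If its coordinate $\omega$ is $s$-single, it is the only link on its $s$-line. Otherwise this line has exactly one more link, at the other element of the $s$-pair. The same applies to $t$. Following the string in both directions, we find that the component is a path with $m-2$ links and $m-1$ lines.

The entry $Z_s(x)$ commutes with $\Pi_t$, and $Z_t(x)$ commutes with $\Pi_s$. So the two entries of $T$ attached to the link $x$ are
\[
\tfrac\delta9\,Z_t(x)\,\Pi_sF_{st}\Pi_t\,Z_s(x)^{-1}\qquad\text{and}\qquad\tfrac\delta9\,Z_s(x)\,\Pi_tF_{st}^{-1}\Pi_s\,Z_t(x)^{-1}.
\]
By \eqref{eqdelta} and \eqref{eqvalues}, their products in the two orders are $\Pi_s$ and $\Pi_t$. The products of entries along the path thus form a system of matrix units, in which $T$ is the adjacency matrix of the path. Hence $P_{m-1}(T)=0$ on this component.

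\smallskip
\emph{Spare components.} These occur only for $m\geq4$. The two states of a link agree except in the coordinates $(a_s,a_t)$ of $y_{st}$. Fix all the other coordinates, and let $a$ and $b$ be the values of $a_s$ and $a_t$ for which $\nu_s$ and $\nu_t$ vanish. By Lemma~\ref{lemrot}(a), the component consists of the two $s$-lines through the states $(a,b-3\alpha)$ and the two $t$-lines through the states $(a-3\beta,b)$, where $\alpha,\beta=\pm1$.

These four states have the same clocks. Hence, as above, the factors $Z_s$ and $Z_t$ can be moved outside, and they only conjugate $T$ by a diagonal matrix. Without them,
\[
U_{\alpha\beta}=\tfrac19\,\Pi_s[\varepsilon_s=\alpha][\varepsilon_t=\beta]F'_{st}\Pi_t,\qquad
U'_{\beta\alpha}=\tfrac19\,\Pi_t[\varepsilon_s=\alpha][\varepsilon_t=\beta](F'_{st})^{-1}\Pi_s .
\]
In the factor $\mathcal B^{(2)}$, the sum
\[
\sum_\beta\pi_s[\varepsilon_s=\alpha][\varepsilon_t=\beta]\,\pi_t\,[\varepsilon_s=\alpha'][\varepsilon_t=\beta]\pi_s
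\]
is $\pi_s/4$ if $\alpha=\alpha'$, and $0$ otherwise. With \eqref{eqdelta} and \eqref{eqvalues}, this gives
\[
\delta^2UU'=\bigl(\lambda_m+(\mu_m-\lambda_m)\pi^{(m)}_t\bigr)\Pi_s\cdot\mathrm{Id},
\]
and symmetrically for $U'U$. Therefore $(T^2-\lambda_m)(T^2-\mu_m)=0$. For $m\geq5$, the polynomial $(X^2-\lambda_m)(X^2-\mu_m)$ divides $P_{m-1}$, and we are done. For $m=4$ we have $u'_4=1$, so that $\pi_t^{(4)}U=U$ and $\pi_s^{(4)}U'=U'$. Hence $T^3=\mu_4T=2T$, which is the equation $P_3(T)=0$.
\end{proof}

\subsection{Detection of the word}

\begin{proof}[Proof of Proposition~\ref{propdetect}]
Let $f$ send an element to the $(x^0,x^n)$ entry of its matrix. For a word $\bw'$, the element $f(e(\bw'))\in\mathcal B$ is a sum over walks from $x^0$ to $x^n$, with one step for each letter.

A step with a nonzero entry of $\hat e_s$ changes no clock other than $h_s$. It can change $h_s$ only if the context of $s$ is $C_p$ for an occurrence $p$ of $s$ in $\bw$, and then only within the support of $\eta_p$. Among these supports, only those of consecutive occurrences $p<p'$ meet, and they meet in the single point $p$. To pass from $0$ to $h_s^n$, the clock $h_s$ must therefore make at least one move inside each of them.

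Suppose that $\bw'$ has length at most $n$ and that some walk contributes. Then $\bw'$ has length $n$, and its steps correspond bijectively to the positions $p$ of $\bw$, step $p$ moving the clock of $s_p$ from $h_{s_p}^{p-1}$ to $p$. The occurrences of each letter are performed in their original order. At step $p$ the context is $C_p$. So for $t\sim s_p$, the occurrences of $t$ already performed are exactly those which precede $p$ in $\bw$. Equal or adjacent letters thus appear in the same order in both words, which means that $\bw'$ is commutation equivalent to $\bw$.

Now take $\bw'=\bw$. The matrices $D_s$ are diagonal at the states $x^p$, all of whose edge coordinates are string states. Moreover $x^p$ is the only state in the $s_p$-line of $x^{p-1}$ whose clock $h_{s_p}$ equals $p$. So the only contributing walk is $x^0,\ldots,x^n$, and
\[
f(e(\bw))=\prod_{p=1}^n\tfrac19\,D_{s_p}(x^{p-1})\,K_{s_p}\Pi_{s_p}K_{s_p}\,D_{s_p}(x^p)^{-1}.
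\]
This is a polynomial in $\zeta$. At $\zeta=0$, the factor $K_s\Pi_sK_s$ becomes $Q_s\Pi_sQ_s$, a nonzero multiple of $Q_s$. Each $Q_s$ and each $F_{st}^{\pm1}$ multiplies the nonzero element $\prod_{s\in S}Q_s$ by a nonzero scalar. So the polynomial does not vanish at $0$, and we can choose $\zeta\neq0$ with $f(e(\bw))\neq0$.
\end{proof}

\section{CFC elements in simply laced affine types}\label{secaff}

Let $\Phi$ be an irreducible simply laced root system of rank at least $2$, with roots of squared length $2$, root lattice $Q$, Weyl group $W_0$ and Coxeter number $h$. Let $W=Q\rtimes W_0$. We call a weight \emph{minuscule} if it is nonzero and takes only the values $0,\pm1$ on $\Phi$; it need not be dominant. The series $W^{CFC}(q)$, which counts CFC elements by length, is computed type by type in \cite{P}. Its periodic part has a uniform description, related to Green's full heaps \cite{GRE2}.

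\begin{Theorem}\label{thmaff}
Let $M$ be the number of minuscule weights of $\Phi$. Then
\[
W^{CFC}(q)-\frac{M\,q^h}{1-q^h}
\]
is a polynomial. All but finitely many CFC elements of $W$ are stable.
\end{Theorem}

\begin{proof}
Let $\mathcal T$ be the set of $w\neq1$ having a reduced word all of whose powers are FC words. These elements are CFC, and they are logarithmic: $\ell(w^k)=k\ell(w)$. Since proper parabolic subgroups are finite, all but finitely many CFC elements contain each generator at least twice. Such an element has no closed braid, so it is stable. All its gaps have at least two elements, so it lies in $\mathcal T$. It suffices to count $\mathcal T$.

Let $w\in\mathcal T$, and let $w^N=t_\xi$ be a translation, with $N\geq1$. By a theorem of Fan and Stembridge \cite{FS}, an element of a simply laced Coxeter group is FC if and only if its inversion set contains no three roots $\alpha,\beta,\alpha+\beta$. Up to a sign convention, the inversions of $t_{k\xi}$ are the affine roots $\alpha+j$ with $(\alpha,\xi)>0$, where $j$ takes $k(\alpha,\xi)$ consecutive values starting at $0$ or $1$. So all the $t_{k\xi}$ are FC if and only if no two roots positive on $\xi$ add up to a root.

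This holds exactly when $\xi$ is a positive multiple of a minuscule weight $\varpi$, which we call the \emph{direction} of $w$. Indeed, take $\xi$ dominant and build the highest root $\vartheta$ by adding simple roots one at a time. The condition forces a simple root positive on $\xi$ to be used only once, and the converse is clear.

If a simple reflection $s\in W_0$ does not fix $\varpi$, it is a left or right descent of $w^N$, and hence of $w$ by full commutativity. Then $sws$ is a cyclic shift of $w$, lies in $\mathcal T$, and has direction $s\varpi$. So the number of elements of given length and direction is constant on $W_0$-orbits. It remains to show that for $\varpi$ dominant there is one element of each length $kh$, $k\geq1$, and no other.

Let $Q_\varpi$ and $W_\varpi$ be the root lattice and Weyl group of $\Phi\cap\varpi^\perp$. The walls parallel to $\varpi$ cut the space into regions, which $Q_\varpi\rtimes W_\varpi$ permutes simply transitively. Let $\mathcal R$ be the region containing the fundamental alcove $A$. Its stabilizer in $Q\rtimes W_\varpi$ is isomorphic to $Q/Q_\varpi\simeq\Z$. Let $g$ be the generator with $(g(0),\varpi)=1$.

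An element $w\in\mathcal T$ of direction $\varpi$ commutes with $t_\xi$, so it lies in $Q\rtimes W_\varpi$. It stabilizes $\mathcal R$, since a wall separating $A$ from $wA$ also separates $A$ from $w^NA=A+\xi$. Thus $w=g^k$ with $k\geq1$.

Conversely, $g(0)$ and $\vartheta$ lie in the closure of $\mathcal R$ and are congruent modulo $Q_\varpi$, so they are equal. Let $\Phi_1$ be the set of roots with $(\alpha,\varpi)=1$. They are positive, they are permuted by $W_\varpi$, and their sum is $h\varpi$, because $\sum_{\alpha\in\Phi}(\alpha,\varpi)\alpha=2h\varpi$. Counting the walls between $A$ and $gA$ gives
\[
\ell(g)=\sum_{\alpha\in\Phi_1}(\alpha,\vartheta)=h .
\]
Any translation $g^N=t_\xi$ with $N\geq1$ stabilizes $\mathcal R$, so $\xi$ is the multiple of $\varpi$ with $(\xi,\varpi)=N$. This translation is FC and has length $\sum_{\alpha\in\Phi_1}(\alpha,\xi)=Nh$. Hence each $g^k$, $k\geq1$, lies in $\mathcal T$ and has length $kh$.
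\end{proof}

\begin{Remark}
We have $M=2^n-2$ in type $\tilde A_{n-1}$ and $M=2^n+2n$ in type $\tilde D_n$, in agreement with \cite{P}, and $M=0$ in type $\tilde E_8$. In types $\tilde E_6$ and $\tilde E_7$ we find $M=54$ and $M=56$. These values should replace the constants $23$ and $45$, which are stated in the preprint \cite{P} with a sketch of proof.
\end{Remark}

\section{Other questions}\label{secq}

Theorems~\ref{thmtrace} and~\ref{thmrfd} suggest a density theorem, as for affine Hecke algebras \cite{CH}: for generic $\delta$, do the characters of finite-dimensional modules separate the cocenter of $\TL_\delta(W)$? We have not proved this. One difficulty is to separate two products of commuting generators which have the same length but are not related by slides.

We also do not know whether the Hecke algebra of every Coxeter group is residually finite-dimensional. Finally, both proofs use the invertibility of $\delta$, and they leave open the case $\delta=0$.

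\end{document}
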